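# Generic convergence for strongly monotone random dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper has two parts. We first prove that, for a dissipative $C^1$ strongly monotone random dynamical system over an arbitrary ergodic noise, every ergodic measure with nonpositive top Lyapunov exponent is a random cycle, and that the lengths of these cycles are bounded. We then describe typical orbits. Almost surely, outside a nowhere dense set covered by countably many Lipschitz hypersurfaces, every orbit is either equidistributed on one stable random cycle or alternates between exactly two neutral ones. This gives a counterpart of the generic convergence theorems of Hirsch and of Poláčik and Tereščák for ergodic forcing, including almost periodic forcing and white noise.

## 1 Introduction

Our subject is the random counterpart of the central theorem on monotone dynamical systems. It is due to Hirsch [10] for semiflows and to Poláčik and Tereščák [15] for maps. In its $C^1$ form [20, 21] it reads as follows.

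**Theorem 1.1 (Generic convergence theorem).** *Let $f$ be a compact, point dissipative $C^1$ map of a strongly ordered Banach space, with strongly positive derivative. Then the orbits of an open and dense set of points converge to linearly stable periodic orbits.*

For semiflows the limits are equilibria; see also Poláčik [14] and Smith and Thieme [18]. Hess and Poláčik [9] showed that the stable periods are bounded. Measure-theoretic versions were proved by Enciso, Hirsch and Smith [7] and by Wang, Yao and Zhang [23]. These results describe typical solutions of autonomous and time-periodic parabolic equations and cooperative systems.

Much less is known when the forcing is not periodic. For almost periodic forcing, Shen and Yi [17] proved that linearly stable minimal sets are almost automorphic, and also that generic convergence fails. Wang and Yao [22] extended the first result to $C^1$ systems. The theory of monotone random dynamical systems (RDS) was developed by Arnold and Chueshov [1, 4]. Its convergence theorems need additional structure, such as sublinearity [4], uniqueness of the equilibrium [3], or convergence of the one-point motions to a single law [5, 8]. To our knowledge, it has remained open what takes the place of Theorem 1.1 for a general strongly monotone RDS.

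A scalar equation shows that the answer must contain a new alternative. Consider $dx=x(1-x)\circ dW$ on $[0,1]$. In the coordinate $\log(x/(1-x))$ the solutions are Brownian motions. Every interior solution spends almost all of its time near $0$ or near $1$, but it converges to neither, and even its time averages diverge (compare [2]).

There are three obstacles to a general theorem.

1) Limit sets may contain ordered points, as in this example. The non-ordering principle and the limit set dichotomy, on which the deterministic proofs rest, are therefore unavailable.

2) The noise is only measurable and may be unbounded, so there is no compact skew product and no uniform estimate.

3) There may be uncountably many ergodic measures, each defined only up to its own null set, whereas we need one null set of noises for all initial points.

We solve the problem by replacing limit sets with the ergodic components of the time averages of an orbit. Section 3 shows that linearly stable ergodic measures are random cycles of bounded length (Theorem 3.1). Section 4 shows that a typical orbit has one or two ergodic components, and that these are stable cycles (Theorem 4.1). Thus the behaviour in the example is the only new statistical behaviour that noise can produce on typical orbits. We assume neither independence nor mixing of the noise, and the maps need not be injective. In the neutral cases the convergence is statistical, and Example 4.1 shows that this is unavoidable.

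Several ideas come from earlier work. The division of orbits according to the sign of the principal exponent, and the use of exponential separation, are due to Poláčik and Tereščák [15, 16]; see [13] for random linear systems. The proof that stable measures are atomic follows Le Jan [11], who treated negative exponents. The non-ordering of ergodic measures, and the comparison of ordered processes with equal laws, go back to Chueshov and Scheutzow [5]; see also [8]. We use basins of forward invariant random open sets, as in Liu's Conley theory for random semiflows [12]. Their boundaries are unordered hypersurfaces, as in Takáč [19].

## 2 Preliminaries

Throughout, $X$ is a separable real Banach space ordered by a closed, convex, normal cone $C$ with nonempty interior. We write $x\le y$ if $y-x\in C$ and $x\ll y$ if $y-x\in\operatorname{int}C$. Fix $\mathbf 1\gg0$. By normality we may use the equivalent norm
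$$\|v\|=\min\{t\ge 0:-t\mathbf 1\le v\le t\mathbf 1\}.$$
Put $m(v)=\max\{t:t\mathbf 1\le v\}$. This function is concave and 1-Lipschitz, and $v\gg0$ if and only if $m(v)>0$.

A bounded operator $A$ is *strongly positive* if it maps $C\setminus\{0\}$ into $\operatorname{int}C$. We then put $m(A)=m(A\mathbf 1)$. For such operators,
$$\|A\|=\|A\mathbf 1\|,\qquad m(BA)\ge m(B)m(A),\qquad m(Av)\ge m(A)m(v)\quad(v\ge0).$$

Fix a positive linear functional $\xi$ with $\xi(\mathbf 1)=1$. A *Lipschitz hypersurface* is a set $\{p+\psi(p)\mathbf 1:p\in\ker\xi\}$ with $\psi$ Lipschitz. A set is *unordered* if it contains no points $x\ll y$. Two points $p+t\mathbf 1$ and $p'+t'\mathbf 1$ of an unordered set satisfy $|t-t'|\le\|p-p'\|$. By McShane's extension theorem, every unordered set therefore lies in a Lipschitz hypersurface.

**Definition 2.1.** Let $\Omega$ be a Polish space with a Borel probability $\mathbb P$, and let $\theta$ be an ergodic, measure-preserving Borel automorphism. A Borel map $(\omega,x)\mapsto f_\omega(x)$ from $\Omega\times X$ to $X$ generates the RDS whose orbits are
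$$x_0=x,\qquad x_{n+1}=f_{\theta^n\omega}(x_n).$$
We assume the following for all $\omega$ in an invariant set of full measure.

- **(H1)** The map $f_\omega$ is $C^1$, and every $Df_\omega(x)$ is compact and strongly positive.
- **(H2)** There is a random compact set $K$ with $f_\omega K(\omega)\subset K(\theta\omega)$ such that, for every $x\in X$, we have $x_n\in K(\theta^n\omega)$ for some $n$.
- **(H3)** There is an integrable function $\ell\ge0$ such that $e^{-\ell(\omega)}\mathbf 1\le Df_\omega(x)\mathbf 1\le e^{\ell(\omega)}\mathbf 1$ for all $x$ in the convex hull of $K(\omega)$.

We write $\ell_j=\ell(\theta^j\omega)$. The *secant operator*
$$A(\omega,x,y)=\int_0^1Df_\omega(x+s(y-x))\,ds$$
is compact, strongly positive and norm continuous in $(x,y)$, and it maps $y-x$ to $f_\omega(y)-f_\omega(x)$. Hence $x\le y$ and $x\ne y$ imply $f_\omega(x)\ll f_\omega(y)$. Let $A_n(\omega,x,y)$ be the product of the first $n$ secant operators along the orbits of $x$ and $y$, so that
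$$y_n-x_n=A_n(\omega,x,y)(y-x).$$
All suprema and infima over $K(\omega)$ below can be taken over countably many measurable selections, so they are measurable.

For $p=1,2,3$, let $\Theta$ be the skew product on $\Omega\times X^p$ that applies $f_\omega$ to each coordinate. Let $\mathcal M_p$ be the set of $\Theta$-invariant probabilities with marginal $\mathbb P$, with the weak topology. By (H2), these measures are carried by
$$K^p=\{(\omega,\mathbf x):\mathbf x\in K(\omega)^p\}.$$
Almost all ergodic components of such a measure lie in $\mathcal M_p$, because $\mathbb P$ is ergodic.

Let $\mathcal E\subset\mathcal M_1$ be the separable metrizable space of ergodic measures. For $\mu\in\mathcal E$ we write $\mu_\omega$ for the fibre measures and $S_\mu(\omega)$ for their supports. We have $(f_\omega)_*\mu_\omega=\mu_{\theta\omega}$ almost surely.

A *test function* is a Borel function $g$ on $K^p$ which is continuous on each fibre and whose fibrewise supremum $g^*(\omega)=\sup|g(\omega,\cdot)|$ is integrable. The next lemma is essentially standard (compare [6]). What matters for us is that its null set does not depend on the initial point.

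**Lemma 2.1.** *The space $\mathcal M_p$ is compact, and $\mu\mapsto\int g\,d\mu$ is continuous for every test function $g$. Given countably many test functions, the following holds for almost every $\omega$ and all $\mathbf x\in X^p$. The empirical measures*
$$\frac1n\sum_{j<n}\delta_{\Theta^j(\omega,\mathbf x)}$$
*form a relatively compact sequence with limit points in $\mathcal M_p$. Along any convergent subsequence, the time averages of the given test functions converge to their integrals.*

The finitely many terms before the orbit enters $K^p$ are ignored.

**Proof.** The graph of $g(\omega,\cdot)$ is a compact subset of $X^p\times\mathbb R$ depending measurably on $\omega$. By Lusin's theorem it is Hausdorff continuous in $\omega$ on compact sets $\Omega_j$ with $\mathbb P(\Omega_j)\to1$. The part $\Gamma_j$ of $K^p$ over $\Omega_j$ is then compact, and $g$ is continuous on it.

Every measure in $\mathcal M_p$ gives $\Gamma_j$ mass $\mathbb P(\Omega_j)$. By Birkhoff's theorem on $\Omega$, so do the empirical measures asymptotically, whatever $\mathbf x$ is. This proves tightness and shows that limit measures are carried by $K^p$. Birkhoff's theorem also shows that they have marginal $\mathbb P$.

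Truncate $g$ at height $M$, and extend its restriction to $\Gamma_j$ to a continuous function bounded by $M$. On $K^p$ the extension differs from $g$ by at most
$$g^*1_{\{g^*>M\}}+2M\,1_{\Omega\setminus\Omega_j}.$$
This is a function of $\omega$ alone, and its integral can be made arbitrarily small. Its time averages are controlled by Birkhoff's theorem. Hence we may pass to the limit in the integrals of $g$.

Applying this to $g\circ\Theta$, for $g$ in a countable determining family of bounded continuous functions, shows that limit measures are invariant. □

From now on, "almost every $\omega$" refers to a $\theta$-invariant set of full measure that is independent of the initial points. It may depend on an ergodic measure fixed in the statement. Only countably many such measures will be used together.

**Definition 2.2.** The limit points of the empirical measures of $(\omega,\mathbf x)$ are its *limit measures*. For $x\in X$, each limit measure has an ergodic decomposition, which is a probability on $\mathcal E$. Let $\mathcal C(\omega,x)\subset\mathcal E$ be the union of the supports of these decompositions. Its elements are the *components* of $x$. The point $x$ is *$\mu$-generic* if $\mathcal C(\omega,x)=\{\mu\}$, that is, if its empirical measures converge to $\mu\in\mathcal E$.

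**Remark 2.1.** By a *random open set* we mean a set $U=\{g>0\}\subset\Omega\times X$, where $g\ge0$ is bounded, Borel, and continuous in $x$. The condition $\nu(U)>0$ is open in $\nu\in\mathcal M_1$. For almost every $\omega$, if a limit measure or a component of $x$ gives positive mass to $U$, then the orbit of $x$ visits $U$ infinitely often.

**Definition 2.3.** Elements of $\mathcal M_2$ are called *joinings*. A joining is *ordered*, *strict* or *diagonal* if it is carried by $\{x\le y\}$, $\{x\ll y\}$ or $\{x=y\}$, respectively. For $\mu,\nu\in\mathcal E$ we write $\mu\preceq\nu$ if they are the first and second marginals of an ordered joining. Put
$$H(\mu)=\int\arctan\xi(x)\,d\mu .$$
If a joining $\pi$ has marginals $\mu$ and $\nu$, put $\Delta(\pi)=H(\nu)-H(\mu)$.

**Lemma 2.2.**

*(i) An ordered ergodic joining is diagonal or strict. For every $\varepsilon>0$ there is $\delta>0$ such that every ordered joining with $\Delta(\pi)<\delta$ satisfies $\pi\{\|x-y\|\ge\varepsilon\}<\varepsilon$. In particular, an ordered joining with $\Delta(\pi)=0$ is diagonal, and $\mu\preceq\nu$, $\mu\neq\nu$ imply $H(\mu)<H(\nu)$.*

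*(ii) Let $\mu\in\mathcal E$. For almost every $\omega$, the set $S_\mu(\omega)$ is unordered, it is mapped into $S_\mu(\theta\omega)$, and the $\mu$-generic points are dense in it.*

*(iii) For almost every $\omega$ the following holds. If $z$ is $\mu$-generic and $z_n\le x_n$ for some $n$, then $\mu\preceq\nu$ for every $\nu\in\mathcal C(\omega,x)$. The same holds with both orders reversed.*

**Proof.** (i) The map $\Theta$ sends $\{x\le y,\ x\ne y\}$ into its subset $\{x\ll y\}$. By invariance, an ordered joining is therefore carried by the forward invariant sets $\{x=y\}$ and $\{x\ll y\}$. This gives the first assertion. Since $\xi(x)<\xi(y)$ when $x\ll y$, it also shows that $\Delta(\pi)=0$ forces $\pi$ to be diagonal. The quantitative assertion follows because the ordered joinings form a compact set.

(ii) Suppose $S_\mu(\omega)$ contains points $x\ll y$ with positive probability. Then the joining with fibres $\mu_\omega\otimes\mu_\omega$ has a strict ergodic component. Both marginals of this component equal $\mu$, which contradicts (i). The other assertions follow from invariance and from Birkhoff's theorem.

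(iii) Every limit measure of $x$ is the second marginal of a limit measure $\pi$ of $(z,x)$. The joining $\pi$ is ordered, and almost all of its ergodic components have first marginal $\mu$. Their second marginals give the ergodic decomposition of the limit measure of $x$. Finally, $\{\nu\in\mathcal E:\mu\preceq\nu\}$ is closed, by compactness. □

## 3 Stable invariant measures

### 3.1 Uniform exponential separation

We need a form of exponential separation that holds simultaneously along all pairs of orbits in $K$. Put
$$\rho_n(\omega)=\sup_{x,y\in K(\omega)}\frac{\|A_n(\omega,x,y)\|}{m(A_n(\omega,x,y))},\qquad \epsilon_n=\frac1n\,\mathbb E\log\rho_n .$$

**Lemma 3.1.**

*(i) Almost surely $\frac1n\log\rho_n\to0$. Moreover, $\epsilon_n\to0$.*

*(ii) There are $c>0$ and an almost surely finite random variable $n_0$ with the following property. If $n\ge n_0(\omega)$, $x,y\in K(\omega)$, $A_n=A_n(\omega,x,y)$ and $A_nv\notin\pm\operatorname{int}C$, then*
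$$\|A_nv\|\le e^{-cn}\|A_n\|\,\|v\|.$$

**Proof.** The secant operators over $K(\omega)$ form a norm compact set $\mathcal A(\omega)$ of compact operators. For $L>2$, let $\delta_L(\omega)$ be the infimum of $1$ and of all numbers $m(B'Bw)$ with
$$B\in\mathcal A(\omega),\quad B'\in\mathcal A(\theta\omega),\quad 0\le w\le\mathbf 1,\quad \|Bw\|>1/L .$$
These vectors $Bw$ lie in a compact subset of $C\setminus\{0\}$. Strong positivity therefore gives $\delta_L>0$. Put $\eta_L=\delta_Le^{-\ell-\ell\circ\theta}$.

Given $\varepsilon\in(0,1/4]$, choose $L$ with $2\,\mathbb E\ell<\varepsilon\log(L/2)$. Then choose $\eta\in(0,1)$ with $\mathbb P(\eta_L<\eta)<\varepsilon$.

Fix $x,y\in K(\omega)$ and write $A_n=B_{n-1}\cdots B_0$. Put
$$u_j=\frac{A_j\mathbf 1}{\|A_j\|},\qquad a_j=\|B_ju_j\|=\frac{\|A_{j+1}\|}{\|A_j\|}.$$
Call $j$ *good* if $a_j>2/L$ and $\eta_L(\theta^j\omega)\ge\eta$. We have $a_j\le e^{\ell_j}$ and
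$$\prod_{j<n}a_j=\|A_n\|\ge\exp\Big(-\sum_{j<n}\ell_j\Big).$$
So at most $2\sum_{j<n}\ell_j/\log(L/2)$ indices $j<n$ have $a_j\le2/L$. By Birkhoff's theorem, at most $2\varepsilon n$ indices $j<n$ fail to be good once $n$ exceeds a random bound that does not depend on $x,y$.

If $j$ is good, $0\le w\le u_j$ and $\|B_jw\|\ge a_j/2$, then
$$B_{j+1}B_jw\ \ge\ \delta_L(\theta^j\omega)\mathbf 1\ \ge\ \eta\,\|B_{j+1}B_ju_j\|\,\mathbf 1\ \ge\ \eta\,B_{j+1}B_ju_j. \tag{3.1}$$

(i) Taking $w=u_j$ in (3.1) gives $\|A_{j+2}\|\le m(A_{j+2})/\eta$ for every good $j$. For large $n$ there is a good $j$ with $(1-3\varepsilon)n\le j\le n-2$. Hence
$$\log\rho_n\le\log(1/\eta)+2\sum_{(1-3\varepsilon)n\le i<n}\ell_i .$$
It follows that $\limsup\frac1n\log\rho_n\le6\varepsilon\,\mathbb E\ell$, and $\varepsilon$ is arbitrary. The bound $0\le\log\rho_n\le2\sum_{j<n}\ell_j$ gives uniform integrability, so $\epsilon_n\to0$.

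(ii) Take $\varepsilon=1/4$ and $\|v\|\le1$. Let $[\alpha_j,\beta_j]$ be the smallest interval such that
$$\alpha_jA_j\mathbf 1\le A_jv\le\beta_jA_j\mathbf 1 .$$
These intervals are nested and lie in $[-1,1]$. If $j$ is good and $\alpha_j<\beta_j$, put
$$w=\frac{A_jv-\alpha_jA_j\mathbf 1}{(\beta_j-\alpha_j)\|A_j\|}.$$
Then $0\le w\le u_j$, and (3.1) applies to at least one of $w$ and $u_j-w$. Consequently
$$\beta_{j+2}-\alpha_{j+2}\le(1-\eta)(\beta_j-\alpha_j).$$
For large $n$ there are at least $n/4-1$ good indices $j\le n-2$ of the same parity. So $\beta_n-\alpha_n\le2(1-\eta)^{n/4-1}$.

If $A_nv\notin\pm\operatorname{int}C$, then $\alpha_n\le0\le\beta_n$, and therefore $\|A_nv\|\le(\beta_n-\alpha_n)\|A_n\|$. This proves (ii) with any $0<c<-\frac14\log(1-\eta)$. □

**Definition 3.1.** The *exponent* of a joining $\pi$ is
$$\lambda(\pi)=\lim_{n\to\infty}\frac1n\int\log\|A_n\|\,d\pi .$$
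For $\mu\in\mathcal M_1$, let $\lambda(\mu)$ be the exponent of its diagonal joining. For ergodic $\mu$ this is the top Lyapunov exponent. We call $\mu\in\mathcal E$ *stable* if $\lambda(\mu)\le0$ and *unstable* otherwise. A stable measure is a *sink* if $\lambda(\mu)<0$, and it is *neutral* if $\lambda(\mu)=0$.

**Lemma 3.2.** *For every joining $\pi$ and every $n\ge1$,*
$$\lambda(\pi)-\epsilon_n\le\frac1n\int\log m(A_n)\,d\pi\le\lambda(\pi)\le\frac1n\int\log\|A_n\|\,d\pi\le\lambda(\pi)+\epsilon_n. \tag{3.2}$$
*The exponent is continuous, and it is the average of the exponents of the ergodic components. Every strict ergodic joining has exponent zero.*

**Proof.** The two inner inequalities follow from supermultiplicativity of $m$ and submultiplicativity of the norm. The two normalized integrals differ by at most $\epsilon_n$, which gives the outer ones. Thus $\lambda$ is a uniform limit of integrals of test functions. This proves the second assertion.

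Let $\pi$ be strict and ergodic. Then
$$m(A_n)\,m(y-x)\le\|y_n-x_n\|\le\|A_n\|\,\|y-x\|.$$
By Kingman's theorem and Lemma 3.1(i), $\frac1n\log\|y_n-x_n\|\to\lambda(\pi)$ almost everywhere. The sequence $\|y_n-x_n\|$ is positive and stationary under $\pi$, so the limit is zero. □

### 3.2 Stable measures are random cycles

**Lemma 3.3.**

*(i) There are $r,\beta>0$ such that every stable $\mu$ has a Borel set $G_\mu\subset\{(\omega,z):z\in S_\mu(\omega)\}$ with $\mu(G_\mu)\ge\beta$ and the following property. If $(\omega,z)\in G_\mu$, $x\in K(\omega)$ and $\|x-z\|<r$, then either $x_n-z_n\in\pm\operatorname{int}C$ for some $n$, or $\|x_n-z_n\|\to0$ exponentially.*

*(ii) If $\mu$ is a sink, there are $r_\mu>0$ and such a set $G'_\mu$ of positive measure for which, with $r_\mu$ in place of $r$, the second alternative always holds.*

**Proof.** (i) Choose $N$ with $\epsilon_N\le c/8$ and $\mathbb P(n_0\le N)\ge1/2$. Let $d_r(\omega)\ge0$ be the supremum of
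$$\log\|A_N(\omega,z,x)\|-\log\|A_N(\omega,z,z)\|$$
over $x,z\in K(\omega)$ with $\|x-z\|<r$. It tends to zero as $r\to0$, and it is at most $2\sum_{j<N}\ell_j$. So we can fix $r$ with $\mathbb E\,d_r\le cN/8$. Define
$$\psi(\omega,z)=\log\|A_N(\omega,z,z)\|+d_r(\omega)-cN\,1_{\{n_0(\omega)\le N\}}+cN/8 .$$
Then $|\psi|\le D(\omega):=3\sum_{j<N}\ell_j+cN$. By (3.2), $\int\psi\,d\mu\le-cN/8$ for every stable $\mu$.

Let $G$ be the set on which $\sum_{j<n}\psi\circ\Theta^{jN}\le0$ for all $n\ge1$. The maximal ergodic theorem for $\Theta^N$ gives $\int_{G^c}\psi\,d\mu\ge0$. Hence $\int_GD\,d\mu\ge cN/8$. Since $D$ is an integrable function of $\omega$ alone, we get $\mu(G)\ge\beta$ for some $\beta>0$ independent of $\mu$.

Suppose $(\omega,z)\in G$, $x\in K(\omega)$, $\|x-z\|<r$, and $x_n-z_n$ never lies in $\pm\operatorname{int}C$. Lemma 3.1(ii) and induction on $n$ give
$$\|x_{nN}-z_{nN}\|\le\|x-z\|\exp\Big(\sum_{j<n}\psi(\Theta^{jN}(\omega,z))-cNn/8\Big)<re^{-cNn/8}.$$
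Between multiples of $N$ the distance grows by a factor $e^{o(n)}$, since $\ell_n/n\to0$ almost surely. We obtain $G_\mu$ by removing a $\mu$-null set from $G$.

(ii) Repeat the argument with $c$ replaced by $-2\lambda(\mu)$ and with the indicator term omitted from $\psi$. Lemma 3.1(ii) is then not needed. □

**Definition 3.2.** A measure $\mu\in\mathcal E$ is a *random cycle of length $k$* if $\mu_\omega$ is almost surely uniform on $k$ points. In this case $f_\omega$ maps $S_\mu(\omega)$ bijectively onto $S_\mu(\theta\omega)$. The orbits of the points of $S_\mu(\omega)$ are the *trajectories* of $\mu$. Almost surely they are all $\mu$-generic.

A cycle of length one is a random equilibrium. If $\Omega$ is a point, the random cycles are the periodic orbits.

**Theorem 3.1.** *Assume (H1)–(H3). Every stable ergodic measure is a random cycle, and the lengths of the stable cycles are bounded.*

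**Proof.** Let $\mu$ be stable. By Lemma 2.2(ii), two orbits starting in $S_\mu(\omega)$ are never related by $\ll$. So if $(\omega,z)\in G_\mu$, $x\in S_\mu(\omega)$ and $\|x-z\|<r$, then $\|x_n-z_n\|\to0$.

Apply the Poincaré recurrence theorem to the joining with fibres $\mu_\omega\otimes\mu_\omega$. It shows that, for $\mu$-almost every $(\omega,z)\in G_\mu$,
$$\mu_\omega\{x:0<\|x-z\|<r\}=0. \tag{3.3}$$
Such a point $z$ lies in the support of $\mu_\omega$, so it is an atom.

The function $(\omega,z)\mapsto\mu_\omega\{z\}$ does not decrease along orbits. By ergodicity it is almost everywhere constant, and the constant is positive. Hence it equals $1/k$ for some $k$, and $\mu$ is a cycle of length $k$.

Choose $Q$ so that, with probability at least $1-\beta/2$, the set $K(\omega)$ is covered by $Q$ sets of diameter less than $r$. By (3.3), the points of $G_\mu$ in a typical fibre are at mutual distance at least $r$. Therefore
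$$\beta\le\mu(G_\mu)\le Q/k+\beta/2 .$$
This gives $k\le2Q/\beta$, a bound independent of $\mu$. □

## 4 Generic convergence

### 4.1 Orbits that approach stable cycles

For a stable cycle $\mu$, let
$$T_\mu=\{(\omega,x):\|x-z\|<r\text{ for some }z\text{ with }(\omega,z)\in G_\mu\}.$$
The fibres of $G_\mu$ are finite, so $T_\mu$ is a random open set. It satisfies $\mu(T_\mu)\ge\beta$. For a sink, define $T'_\mu$ in the same way from $r_\mu$ and $G'_\mu$.

**Lemma 4.1.** *Let $\mu$ be a stable cycle. For almost every $\omega$ and every $x$, the following hold.*

*(i) If some component of $x$ gives positive mass to $T_\mu$, then there is a trajectory $(z_n)$ of $\mu$ such that either $z_n\ll x_n$ for all large $n$, or $x_n\ll z_n$ for all large $n$, or $\|x_n-z_n\|\to0$ exponentially. In particular, either $\mu\preceq\nu$ for all $\nu\in\mathcal C(\omega,x)$, or $\nu\preceq\mu$ for all such $\nu$.*

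*(ii) If $\mu$ is a sink and some component of $x$ gives positive mass to $T'_\mu$, then $x_n$ converges exponentially to a trajectory of $\mu$.*

**Proof.** By Remark 2.1, the orbit visits the set in question at a time when it already lies in $K$. Apply Lemma 3.3 at that time, and then Lemma 2.2(iii). □

Applying part (ii) to generic points shows that a sink $\mu$ is the only ergodic measure that gives positive mass to $T'_\mu$. Thus sinks are isolated in $\mathcal E$, and there are at most countably many. It follows that, for almost every $\omega$,
$$\text{if a component of }x\text{ is a sink, then }x_n\text{ converges exponentially to one of its trajectories.} \tag{4.1}$$

Neutral cycles may form uncountable families. The next lemma shows that such families are locally totally ordered.

**Lemma 4.2.** *Every stable cycle $\mu$ has an open neighbourhood $\mathcal O_\mu$ in $\mathcal E$ with the following properties.*

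*(i) Every element of $\mathcal O_\mu$ is comparable with $\mu$ under $\preceq$.*

*(ii) If $\nu,\nu'\in\mathcal O_\mu$ are stable, then $\nu'(T_\nu)>0$, and $\nu,\nu'$ are comparable.*

**Proof.** Take $\delta$ from Lemma 2.2(i) for $\varepsilon=\min(r,\beta)/3$, and put
$$\mathcal O_\mu=\{\nu\in\mathcal E:\nu(T_\mu)>0,\ |H(\nu)-H(\mu)|<\delta\}.$$
Lemma 4.1(i), applied to a $\nu$-generic point, gives (i).

For (ii), take ordered joinings of $\mu$ with $\nu$ and of $\mu$ with $\nu'$, and glue them along their common marginal $\mu$. This gives a coupling $(\omega,z,x)$ of $\nu$ and $\nu'$ over $\Omega$ for which $\|z-x\|<2\varepsilon<r$ with probability greater than $1-2\varepsilon$. Also $(\omega,z)\in G_\nu$ with probability at least $\beta>2\varepsilon$. Hence $\nu'(T_\nu)>0$. Comparability follows again from Lemma 4.1(i). □

**Lemma 4.3.** *There is a countable set $\mathcal Q$ of stable cycles, containing all sinks, with the following property. For every stable $\nu\notin\mathcal Q$ there are $\nu_j^\pm\in\mathcal Q$ such that*
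$$\nu(T_{\nu_j^\pm})>0,\qquad H(\nu_j^-)<H(\nu)<H(\nu_j^+),\qquad H(\nu_j^\pm)\to H(\nu).$$

**Proof.** Countably many of the sets $\mathcal O_\mu$ cover the stable cycles. By Lemmas 4.2 and 2.2(i), $H$ is injective on the stable cycles in each of them. Let $I\subset\mathbb R$ be the image of these cycles under $H$.

Only countably many points of $I$ are isolated in $I$ from at least one side. Choose a countable dense subset of $I$ that contains all such points, and put the corresponding cycles into $\mathcal Q$. Every other point of $I$ is a limit of the chosen points from both sides. Lemma 4.2(ii) gives the required positivity. Finally, add the sinks to $\mathcal Q$. □

### 4.2 Orbits that approach unstable measures

The following lemma takes the place of the limit set dichotomy.

**Lemma 4.4.** *For almost every $\omega$ the following holds. Suppose that $x\ll y$, that no component of $x$ is a sink, and that $\pi$ is a limit measure of $(x,y)$. Then almost every ergodic component of $\pi$ whose first marginal is unstable is strict. The same holds with the roles of the two coordinates exchanged.*

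**Proof.** After a shift of time, both points lie in $K(\omega)$. Let $\pi$ be the limit along $n_i$. Choose $R$ with $\mathbb P(\operatorname{diam}K\le R)>0$. By Birkhoff's theorem, we can replace $n_i$ by an asymptotically equivalent sequence along which $\operatorname{diam}K(\theta^{n_i}\omega)\le R$. This does not change the limit. Then
$$m(A_{n_i})\,m(y-x)\le\|y_{n_i}-x_{n_i}\|\le R. \tag{4.2}$$

Fix $N$. Split $A_n$ into blocks of length $N$ in the $N$ possible ways, use supermultiplicativity, and average. Since $\ell_n/n\to0$, we get
$$\log m(A_n)\ge\frac1N\sum_{j<n}\log m\big(A_N(\Theta^j(\omega,x,y))\big)-o(n).$$
By Lemma 2.1, (3.2) and (4.2), this gives $0\ge\lambda(\pi)-\epsilon_N$. Letting $N\to\infty$, we obtain $\lambda(\pi)\le0$.

Almost every ergodic component of $\pi$ is strict or diagonal. The strict ones have exponent zero by Lemma 3.2. The diagonal ones have nonnegative exponent, because no component of $x$ is a sink. Hence almost all diagonal components have exponent zero, which is the assertion. The other case is symmetric. □

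**Lemma 4.5.** *Let $\mu\in\mathcal E$ be unstable. There is a stable cycle $\mu^+\succeq\mu$ such that the random open sets*
$$U=\{(\omega,x):x\gg z\text{ for some }z\in S_\mu(\omega)\},$$
$$U'=\{(\omega,x):x\ll z\text{ for some }z\in S_{\mu^+}(\omega)\}$$
*have the following properties.*

*(i) For almost every $\omega$, every component $\nu$ of an orbit that visits $U$ satisfies $H(\nu)\ge H(\mu^+)$. An orbit that visits both $U$ and $U'$ is $\mu^+$-generic.*

*(ii) There is an open neighbourhood $\mathcal N_\mu$ of $\mu$ in $\mathcal E$ such that every $\nu\in\mathcal N_\mu$ is unstable and satisfies $H(\nu)<H(\mu^+)$ and $\nu(U')>0$. Moreover, if a strict ergodic joining has its first marginal in $\mathcal N_\mu$, then its second marginal gives positive mass to $U$.*

**Proof.** Let $\mathcal P$ be the set of strict ergodic joinings with first marginal $\mu$. We begin with two observations.

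First, suppose $z$ is $\mu$-generic and $z\ll x$. By Lemma 4.4, almost all ergodic components of any limit measure of $(z,x)$ lie in $\mathcal P$. Taking $x=z+\mathbf 1$ shows that $\mathcal P$ is nonempty.

Second, let $\pi$ be a limit of strict ergodic joinings whose first marginals converge to $\mu$. Then $\pi$ is ordered and has first marginal $\mu$. By Lemma 3.2, $\lambda(\pi)=0$. Almost every ergodic component of $\pi$ is either in $\mathcal P$, with exponent zero, or diagonal, with exponent $\lambda(\mu)>0$. So almost all of them lie in $\mathcal P$.

Apply the second observation to a sequence that minimizes $\Delta$ over $\mathcal P$. Almost every ergodic component of the limit attains the infimum. Let $\pi^+\in\mathcal P$ be a minimizer, and let $\mu^+$ be its second marginal. Then $H(\mu)<H(\mu^+)$ and $\mu(U')=1$.

(i) By Lemma 2.2(ii), an orbit that visits $U$ lies strictly above a $\mu$-generic orbit from that time on. The first observation and the continuity of $H$ give $H(\nu)\ge H(\mu^+)$ for all of its components $\nu$. If the orbit also visits $U'$, then $\nu\preceq\mu^+$ by Lemma 2.2(iii). Hence $\nu=\mu^+$.

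Next we show that $\mu^+$ is stable. Take a $\pi^+$-typical point $(\omega,z,z')$ and put $x=(z+z')/2$. Then $(\omega,x)\in U\cap U'$, so $x$ and $z'$ are both $\mu^+$-generic. Every limit measure of $(x,z')$ is an ordered joining with equal marginals, and is therefore diagonal. By Lemma 4.4, $\mu^+$ cannot be unstable. By Theorem 3.1, it is a stable cycle.

(ii) The first three conditions are open and hold at $\mu$. Suppose the last condition fails in every neighbourhood of $\mu$. Then there are strict ergodic joinings whose first marginals converge to $\mu$ and whose second marginals give no mass to $U$. By the second observation, the second marginal of any limit gives full mass to $U$. This contradicts Remark 2.1. □

Let $B_\mu(\omega)$ be the basin of $U$, that is, the set of points whose orbit visits $U$. It is open, and $B_\mu(\omega)+C\subset B_\mu(\omega)$. If $x\in\partial B_\mu(\omega)$ and $y\gg x$, then $y$ lies above a point of the basin and so belongs to it. Thus $\partial B_\mu(\omega)$ is closed and unordered.

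**Lemma 4.6.** *Let $\mu$ be unstable. For almost every $\omega$, every $x$ with a component in $\mathcal N_\mu$ lies on $\partial B_\mu(\omega)$. Moreover, all points $y\gg x$ sufficiently close to $x$ are $\mu^+$-generic.*

**Proof.** Since $x$ has an unstable component, (4.1) shows that none of its components is a sink. Choose a limit measure of $x$ whose ergodic decomposition gives positive mass to $\mathcal N_\mu$.

For $y\gg x$, pass to a further subsequence to obtain a limit measure $\pi$ of $(x,y)$ with this first marginal. By Lemma 4.4, a set of ergodic components of $\pi$ of positive mass are strict and have first marginal in $\mathcal N_\mu$. By Lemma 4.5(ii), the second marginal of $\pi$ gives positive mass to $U$. So every $y\gg x$ belongs to $B_\mu(\omega)$.

On the other hand, $x$ has a component $\nu$ with $H(\nu)<H(\mu^+)$. By Lemma 4.5(i), $x\notin B_\mu(\omega)$. This proves that $x\in\partial B_\mu(\omega)$.

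Finally, $\nu(U')>0$, so the orbit of $x$ visits $U'$. By continuity, so does the orbit of every nearby point. Lemma 4.5(i) completes the proof. □

### 4.3 The generic convergence theorem

We say that numbers $d_n\ge0$ tend to zero *in density* if $\frac1n\sum_{j<n}\min(1,d_j)\to0$. Let $E(\omega)$ be the set of points that have an unstable component.

**Theorem 4.1.** *Assume (H1)–(H3), and let $\mathcal Q$ be as in Lemma 4.3. For almost every $\omega$, the following hold.*

**(i)** *The set $E(\omega)$ is nowhere dense and is covered by countably many Lipschitz hypersurfaces.*

**(ii)** *Every $x\notin E(\omega)$ satisfies exactly one of the following alternatives.*

- *(a) The point $x$ is generic for a stable random cycle $\mu$. If $\mu$ is a sink, then $x_n$ converges exponentially to a trajectory of $\mu$. If $\mu\in\mathcal Q$, then $x_n$ converges in density to a trajectory of $\mu$. In every case, for each $\varepsilon>0$ there is a trajectory $(z_n)$ of a member of $\mathcal Q$ such that*
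$$\limsup_{n\to\infty}\frac1n\sum_{j<n}\min(1,\|x_j-z_j\|)<\varepsilon .$$

- *(b) The point $x$ has exactly two components $\mu_-\preceq\mu_+$, both of which are neutral cycles in $\mathcal Q$. They have trajectories $(a_n)$ and $(b_n)$ such that $a_n\ll x_n\ll b_n$ for all large $n$, and*
$$\min(\|x_n-a_n\|,\|x_n-b_n\|)\to0\quad\text{in density}.$$

*Furthermore, there is a deterministic set $E_0$, covered by countably many Lipschitz hypersurfaces, such that each $x\notin E_0$ almost surely lies outside $E(\omega)$.*

**Proof.** Cover the unstable measures by countably many sets $\mathcal N_{\mu_i}$. Take $\omega$ for which the preceding lemmas hold for every $\mu_i$ and every member of $\mathcal Q$.

(i) By Lemma 4.6,
$$E(\omega)\subset\bigcup_i\partial B_{\mu_i}(\omega),$$
and each set in this union is unordered. The same lemma shows that every neighbourhood of a point of $E(\omega)$ contains a nonempty open set disjoint from $E(\omega)$. Hence $E(\omega)$ is nowhere dense.

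(ii) All components of $x$ are stable, so they are cycles by Theorem 3.1.

Suppose first that $x$ has a component $\nu\notin\mathcal Q$, and take $\nu_j^\pm$ from Lemma 4.3. Lemma 4.1(i) applies to each of these cycles. Since $H(\nu_j^-)<H(\nu)<H(\nu_j^+)$, the orbit of $x$ eventually lies above a trajectory of $\nu_j^-$ and below a trajectory of $\nu_j^+$. Thus every component $\nu'$ of $x$ satisfies
$$\nu_j^-\preceq\nu'\preceq\nu_j^+ .$$
Letting $j\to\infty$ gives $H(\nu')=H(\nu)$. By Lemma 2.2(i), ordered joinings of $\nu_j^-$ with $\nu'$ then concentrate near the diagonal, so $\nu_j^-\to\nu'$. This applies in particular to $\nu'=\nu$. Hence $\nu$ is the only component.

The limit measures of the pair formed by the trajectory of $\nu_j^-$ and the orbit of $x$ are ordered, and they have $\Delta=H(\nu)-H(\nu_j^-)\to0$. Lemma 2.2(i) gives the last assertion of (a).

Suppose now that all components of $x$ lie in $\mathcal Q$. Each component $\nu$ satisfies $\nu(T_\nu)>0$. By Lemmas 4.1(i) and 2.2(i), it is either the unique minimizer or the unique maximizer of $H$ on $\mathcal C(\omega,x)$. So there are at most two components.

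If there is just one component $\mu$, the orbit is eventually ordered with a trajectory of $\mu$ or is asymptotic to one. In the ordered case, the limit measures of the pair have equal marginals and are therefore diagonal. In both cases we obtain convergence in density. Together with (4.1), this proves (a).

If there are two components, call them $\mu_-$ and $\mu_+$, with $H(\mu_-)<H(\mu_+)$. Neither is a sink, by (4.1). In Lemma 4.1(i), the only possible alternatives are $a_n\ll x_n$ for a trajectory of $\mu_-$ and $x_n\ll b_n$ for a trajectory of $\mu_+$. In particular, $\mu_-\preceq\mu_+$.

Consider a limit measure of the triple $(a_0,x,b_0)$. Almost every ergodic component of it has outer marginals $\mu_-$ and $\mu_+$, and its middle marginal is one of these two measures. By Lemma 2.2(i), the middle coordinate then coincides almost everywhere with one of the outer coordinates. Hence the function
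$$\min(1,\|x-a\|,\|x-b\|)$$
has integral zero for every limit measure. This proves (b).

It remains to construct $E_0$. We have $x\in\partial B_{\mu_i}(\omega)$ if and only if $x\notin B_{\mu_i}(\omega)$ and $x+\mathbf 1/q\in B_{\mu_i}(\omega)$ for all $q\in\mathbb N$. So this is a measurable event. The events corresponding to two points $x\ll y$ are disjoint. Therefore
$$E_{i,k}=\{x:\mathbb P(x\in\partial B_{\mu_i})>1/k\}$$
contains no chain $x^1\ll\dots\ll x^k$. Classify its points by the length of the longest chain in $E_{i,k}$ that ends at them. This splits $E_{i,k}$ into finitely many unordered sets. Take $E_0=\bigcup_{i,k}E_{i,k}$. □

**Remark 4.1.** (i) The set $\mathcal Q$ may be enlarged by any countable family of stable cycles. If there are only countably many stable cycles, alternative (a) therefore always gives convergence in density to a single trajectory.

(ii) The set $E(\omega)$ lies in countably many closed unordered sets. It meets every line with direction in $\operatorname{int}C$ in a countable set. Hence it is null for every nondegenerate Gaussian measure on $X$.

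**Corollary 4.1.** *If there is no neutral cycle, then there are finitely many sinks. Almost surely, every orbit starting outside $E(\omega)$ converges exponentially to a trajectory of one of them.*

**Proof.** Only finiteness needs proof. Suppose distinct sinks $\mu_j$ converge to $\mu\in\mathcal M_1$. Then $\lambda(\mu)\le0$, so the ergodic decomposition of $\mu$ gives positive mass to the stable measures. These are sinks, and there are countably many of them. Hence $\mu(T'_\nu)>0$ for some sink $\nu$. It follows that $\mu_j(T'_\nu)>0$, and so $\mu_j=\nu$, for all large $j$. This is a contradiction. □

In continuous time we apply Theorem 4.1 to a time-$\tau$ map. For an ergodic measurable flow $(\theta_t)$ on $\Omega$, the map $\theta_\tau$ is ergodic for all but countably many $\tau$. The cycles obtained in this way are invariant at all times.

**Corollary 4.2.** *Let $\varphi(t,\omega)$, $t\ge0$, be a Borel cocycle of order-preserving maps over a measurable measure-preserving flow $(\theta_t)$, continuous in $(t,x)$. Suppose that $\theta_\tau$ is ergodic and that $f_\omega=\varphi(\tau,\omega)$ satisfies (H1)–(H3). Then every stable cycle of $f$ is invariant under the skew-product semiflow $(\Theta_t)$.*

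**Proof.** Let $\mu$ be a stable cycle and put $\mu_t=(\Theta_t)_*\mu$. Then $\mu_t\in\mathcal E$ and $\mu_\tau=\mu$. The map $t\mapsto\mu_t$ is continuous, because $t\mapsto\theta_t\omega$ is continuous in probability.

For large $q$, Lemma 4.2(i) shows that $\mu_{\tau/q}$ is comparable with $\mu$. Say $\mu\preceq\mu_{\tau/q}$. Applying the semiflow to an ordered joining gives
$$\mu\preceq\mu_{\tau/q}\preceq\mu_{2\tau/q}\preceq\dots\preceq\mu_\tau=\mu .$$
The function $H$ must be constant along this chain, so $\mu_{\tau/q}=\mu$. This holds for all large $q$. By continuity, $\mu_t=\mu$ for all $t\ge0$. □

When $\Omega$ is a point, the cycles in Corollary 4.2 are equilibria, in agreement with Hirsch's theorem. We finish with two examples. The first shows that alternative (b) is needed.

**Example 4.1.** Let $\chi$ be a smooth function supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Let $w$ be a smooth Lipschitz function which vanishes on $[-1,2]$ and satisfies $xw(x)<0$ elsewhere. Compose the time-one maps of the two equations
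$$\dot x=\pm\chi(x)\,x(1-x)+w(x),$$
choosing the signs independently with equal probabilities. Hypotheses (H1)–(H3) hold with $K=[-2,3]$.

The points $0$ and $1$ are neutral equilibria. On $(0,1)$, the coordinate $\log(x/(1-x))$ performs a simple random walk. Almost surely, the walk spends a vanishing fraction of time in every bounded set, while the fraction of time it spends on the positive axis has lower limit $0$ and upper limit $1$. Thus (b) holds on the whole open interval $(0,1)$. The walk is recurrent, so convergence in density cannot be replaced by ordinary convergence.

**Example 4.2.** Let $D\subset\mathbb R^d$ be a bounded connected smooth domain of any dimension. Consider
$$du=(\Delta u+F(s,u))\,dt+\sigma u\circ dW,\qquad s\in D,$$
with Neumann boundary conditions. Assume that $F$ is smooth, that $|F_u|\le c_0(1+|u|^p)$ for some $p\ge1$, and that $F(s,u)/u\to-\infty$ uniformly as $|u|\to\infty$. This includes the stochastic Chafee–Infante equation for every value of its parameter.

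The substitution $u=e^{\sigma W_t}v$ gives a parabolic equation with random coefficients. It generates a cocycle $\varphi$ on $X=C(\overline D)$, and we take $\mathbf 1$ to be the constant function $1$. Parabolic smoothing and the strong maximum principle give (H1) for the time-one map.

Fix $\kappa>p\sigma^2/2$. Choose $b>0$ such that $F(s,u)\le b-\kappa u$ for $u\ge0$ and $F(s,u)\ge-b-\kappa u$ for $u\le0$. The random variable
$$R(\omega)=b\int_{-\infty}^0e^{\kappa t-\sigma W_t}\,dt$$
lies in $L^p$ by Minkowski's inequality. It is the stationary solution of $dR=(b-\kappa R)\,dt+\sigma R\circ dW$. The comparison principle gives
$$\|u(t)\|\le R(\theta_t\omega)+\big(\|u(0)\|-R(\omega)\big)^+e^{-\kappa t+\sigma W_t}.$$
Since $R(\theta_t\omega)\ge R(\omega)e^{-\kappa t+\sigma W_t}$, the balls of radius $2R$ are forward invariant. Every orbit enters them at an integer time, because $e^{-\kappa t+\sigma W_t}\to0$ and $R$ is positive and stationary.

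Let $K(\omega)$ be the closure of the image, under $\varphi(1,\theta_{-1}\omega)$, of the ball of radius $2R(\theta_{-1}\omega)$. It is compact by parabolic smoothing, and it satisfies (H2). The maximum principle for the linearized equation gives (H3) with
$$\ell(\omega)=|\sigma W_1|+c_0\int_0^1\big(1+(2R(\theta_t\omega))^p\big)\,dt .$$

Thus Theorems 3.1 and 4.1 and Corollary 4.2 apply for every such $F$ and every $\sigma$. Almost surely, a typical solution sampled at integer times is either equidistributed on one stable random cycle or alternates between two neutral ones.

## References

[1] L. Arnold and I. Chueshov, Order-preserving random dynamical systems: equilibria, attractors, applications, *Dynam. Stability Systems* 13 (1998), 265–280.

[2] A. Bonifant and J. Milnor, Schwarzian derivatives and cylinder maps, in *Holomorphic Dynamics and Renormalization*, Fields Inst. Commun. 53, Amer. Math. Soc., 2008.

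[3] F. Cao and J. Jiang, On the global attractivity of monotone random dynamical systems, *Proc. Amer. Math. Soc.* 138 (2010), 891–898.

[4] I. Chueshov, *Monotone Random Systems: Theory and Applications*, Lecture Notes in Math. 1779, Springer, 2002.

[5] I. Chueshov and M. Scheutzow, On the structure of attractors and invariant measures for a class of monotone random systems, *Dyn. Syst.* 19 (2004), 127–144.

[6] H. Crauel, *Random Probability Measures on Polish Spaces*, Taylor & Francis, 2002.

[7] G. A. Enciso, M. W. Hirsch and H. L. Smith, Prevalent behavior of strongly order preserving semiflows, *J. Dynam. Differential Equations* 20 (2008), 115–132.

[8] F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise for order-preserving random dynamical systems, *Ann. Probab.* 45 (2017), 1325–1350.

[9] P. Hess and P. Poláčik, Boundedness of prime periods of stable cycles and convergence to fixed points in discrete monotone dynamical systems, *SIAM J. Math. Anal.* 24 (1993), 1312–1330.

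[10] M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, *J. Reine Angew. Math.* 383 (1988), 1–53.

[11] Y. Le Jan, Équilibre statistique pour les produits de difféomorphismes aléatoires indépendants, *Ann. Inst. H. Poincaré Probab. Statist.* 23 (1987), 111–120.

[12] Z. Liu, The random case of Conley's theorem: III. Random semiflow case and Morse decomposition, *Nonlinearity* 20 (2007), 2773–2791.

[13] J. Mierczyński and W. Shen, Principal Lyapunov exponents and principal Floquet spaces of positive random dynamical systems. I. General theory, *Trans. Amer. Math. Soc.* 365 (2013), 5329–5365.

[14] P. Poláčik, Convergence in smooth strongly monotone flows defined by semilinear parabolic equations, *J. Differential Equations* 79 (1989), 89–110.

[15] P. Poláčik and I. Tereščák, Convergence to cycles as a typical asymptotic behavior in smooth strongly monotone discrete-time dynamical systems, *Arch. Rational Mech. Anal.* 116 (1992), 339–360.

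[16] P. Poláčik and I. Tereščák, Exponential separation and invariant bundles for maps in ordered Banach spaces with applications to parabolic equations, *J. Dynam. Differential Equations* 5 (1993), 279–303.

[17] W. Shen and Y. Yi, Almost automorphic and almost periodic dynamics in skew-product semiflows, *Mem. Amer. Math. Soc.* 136 (1998), no. 647.

[18] H. L. Smith and H. R. Thieme, Convergence for strongly order-preserving semiflows, *SIAM J. Math. Anal.* 22 (1991), 1081–1101.

[19] P. Takáč, Domains of attraction of generic ω-limit sets for strongly monotone discrete-time semigroups, *J. Reine Angew. Math.* 423 (1992), 101–173.

[20] I. Tereščák, Dynamics of $C^1$ smooth strongly monotone discrete-time dynamical systems, preprint, Comenius University, Bratislava, 1994.

[21] Y. Wang and J. Yao, Dynamics alternatives and generic convergence for $C^1$-smooth strongly monotone discrete dynamical systems, *J. Differential Equations* 269 (2020), 9804–9818.

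[22] Y. Wang and J. Yao, Almost automorphy of minimal sets for $C^1$-smooth strongly monotone skew-product semiflows on Banach spaces, arXiv:2101.00568.

[23] Y. Wang, J. Yao and Y. Zhang, Prevalent behavior of smooth strongly monotone discrete-time dynamical systems, arXiv:2103.04746.
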